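\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Large circumference deficit from a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Máčajová and Mazák constructed infinite classes of cyclically $4$-, $5$- and $6$-edge-connected cubic graphs in which a longest cycle contains at most $0.876$, $0.960$ and $0.990$ of the vertices, respectively. We derive all three bounds from one short lemma on chains of blocks, using parity in place of the resistance of snarks. Each block is the Petersen graph or the flower snark $J_5$ with two vertices removed. The proof is self-contained and gives the limiting bounds $7/8$, $23/24$ and $53/54$.

The same lemma yields their theorem on snarks with large girth and large circumference deficit.
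\end{abstract}

\medskip

{\bf Classification:} 05C15, 05C38

\section{Introduction}

High connectivity tends to force long cycles, and it is natural to ask how many vertices of a well-connected cubic graph a longest cycle may miss. If a graph has order $n$ and its longest cycle has length $c$, then $c$ is its {\it circumference}, $c/n$ its {\it circumference ratio}, and $n-c$ its {\it circumference deficit}.

Máčajová and Mazák \cite{mm} proved that there are infinitely many cyclically $4$-, $5$- and $6$-edge-connected cubic graphs with circumference ratio at most $0.876$, $0.960$ and $0.990$, respectively. Their argument for the first bound is short. The other two rest on {\it resistance}, the number of edges that must be deleted to make a graph $3$-edge-colourable. They use a block of order $25$ and a family of graphs of order $99r$, whose construction, resistance and connectivity come from a separate paper \cite{oddness}.

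A {\it snark\/} is a cyclically $4$-edge-connected cubic graph of girth at least five with no $3$-edge-colouring. Every snark is $3$-connected and non-Hamiltonian. In Section~\ref{ratio} we prove all three bounds with no input beyond Menger's theorem, basic properties of the Petersen graph, and the fact that the flower snarks are snarks. In Section~\ref{snarks} the same tools give the remaining result of \cite{mm}, on snarks of large girth.

The idea is as follows. Remove two vertices from a snark and join copies of the resulting block in a row, three edges at a time. A cycle that uses an even number of the three edges at the start of the row misses a vertex in almost every block (Lemma~\ref{chain}). One row cannot force this parity. But if three rows start at the same three vertices, then every cycle has even parity in at least one of them.

\section{Circumference ratio and cyclic connectivity}
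\label{ratio}

A set of vertices is {\it cyclic\/} if the subgraph it induces contains a cycle, and an edge cut is {\it cycle-separating\/} if both its sides are cyclic. A graph is {\it cyclically $k$-edge-connected\/} if it has no cycle-separating cut with fewer than $k$ edges. We write $d_G(S)$ for the number of edges of $G$ leaving a set $S$. If $G$ is cubic and $S$ induces a forest with $q$ components, then
\begin{equation}
d_G(S)=|S|+2q. \label{forest}
\end{equation}

Bondy conjectured that the circumference ratio of cyclically $4$-edge-connected cubic graphs is bounded away from zero (see \cite{jackson}), while Markstr\"om \cite{markstrom} conjectured the opposite and proved the upper bound $12/13$. The bounds of \cite{mm} followed. For cyclic connectivity $5$, Mazák \cite{mazak} has recently reached $21/22$. His proof analyses the colourings of a block of order $22$, tracks four possible states of a path system from block to block, and verifies connectivity by a sequence of reductions.

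Table~\ref{bounds} compares these results with ours. For connectivity $5$, our bound is better than that of \cite{mm} but weaker than that of \cite{mazak}; its merit is the proof. For connectivity $6$, we know of no earlier improvement on $98/99$.

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
connectivity & \cite{mm} & \cite{mazak} & this paper\\\hline
4 & $7/8$ & & $7/8$\\\hline
5 & $24/25$ & $21/22$ & $23/24\approx0.958$\\\hline
6 & $98/99$ & & $53/54\approx0.981$\\\hline
\end{tabular}
\caption{Asymptotic upper bounds on circumference ratio.}
\label{bounds}
\end{table}

Let $u$ and $v$ be distinct vertices of a snark $X$. The {\it block\/} $F=X-u-v$ keeps the edges that joined it to $u$ and to $v$ as dangling edges, called {\it input\/} and {\it output edges}, respectively. These two sets are the {\it connectors\/} of $F$. They have size two if $u$ and $v$ are adjacent, and size three otherwise. Such blocks are familiar from Isaacs' dot product \cite{isaacs} and from superposition \cite{kochol,oddness}.

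A {\it chain\/} in a cubic graph is a sequence of disjoint copies $F_1,\dots,F_m$ of a block in which the output edges of $F_i$ are the input edges of $F_{i+1}$ for all $i<m$. A cycle {\it passes through\/} a block if it enters the block by an input edge and next leaves it by an output edge, or vice versa.

The following lemma is the source of all our bounds. For connectors of size two, it is the argument of \cite[Theorem 2]{mm}.

\begin{lemma}
\label{chain}
Let $F_1,\dots,F_m$ be a chain and $C$ a cycle in a cubic graph. Suppose that the connectors have size two, or that $C$ uses an even number of input edges of $F_1$. Then $C$ misses a vertex in at least $m-2$ blocks of the chain.
\end{lemma}

\begin{proof}
A cycle meets every cut in an even number of edges, so $C$ meets all the connectors of the chain with the same parity. Hence it uses at most two edges of each connector, and it can use exactly one only if $u$ and $v$ are adjacent.

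Suppose that $C$ passes through a block $F$. Then $C\cap F$ consists either of two paths, each leading from an input edge to an output edge, or of one such path, in which case $uv$ is an edge of $X$. In both cases we can add $u$ and $v$ to obtain a single cycle of $X$. As $X$ is not Hamiltonian, $C$ misses a vertex of $F$.

Now suppose that $C$ contains all vertices of $F_i$, $F_j$ and $F_l$, where $i<j<l$. Then it passes through none of them. Walk along $C$, starting in $F_j$. The walk is turned back whenever it enters $F_i$ or $F_l$, so it uses no input edge of $F_i$ and no output edge of $F_l$. To get from $F_i$ to $F_l$ it must therefore pass through $F_j$, a contradiction.
\end{proof}

Next we place chains into a graph without spoiling its connectivity. By Menger's theorem, $X$ contains three internally disjoint $u$--$v$ paths. They pair the input edges of $F$ with the output edges along disjoint paths of $F$, which we call {\it strands}. Let $E$ be a set of independent edges $a_ib_i$ of a cubic graph $G$, one for each strand. To {\it insert\/} $F$ into $E$, delete $E$ and attach the input edge of the $i$-th strand to $a_i$ and its output edge to $b_i$. The new graph is cubic and contains a subdivision of $G$.

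Fix $k\in\{4,5,6\}$. We call $E$ {\it $k$-sparse\/} if all the vertices $a_i$, $b_i$ are pairwise at distance at least $k-3$ in $G-E$. We call $F$ a {\it $k$-block\/} if $u$ and $v$ are at distance at least $k-3$ in $X$, and every cycle-separating cut of $X$ with fewer than $k$ edges separates $u$ from $v$. In a $k$-block,
\begin{equation}
d_X(S)\ge k\quad\text{for every cyclic set } S\subseteq V(F). \label{inner}
\end{equation}
Indeed, the complement of $S$ in $X$ contains both $u$ and $v$. If it is cyclic, the definition applies. Otherwise it induces a forest that has at least two components or contains a $u$--$v$ path with at least $k-2$ vertices, and (\ref{forest}) applies.

\begin{lemma}
\label{insert}
Let $G$ be a cyclically $k$-edge-connected cubic graph, and let $G'$ arise by inserting a $k$-block $F$ into a $k$-sparse set $E$. Then $G'$ is cyclically $k$-edge-connected. Moreover, the set of input edges of $F$ is $k$-sparse in $G'$, and so is every $k$-sparse set of $G$ disjoint from $E$.
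\end{lemma}

\begin{proof}
Suppose that a smallest cycle-separating cut of $G'$ has fewer than $k$ edges. Every vertex has at least two neighbours on its own side, since otherwise moving it across would give a smaller cycle-separating cut. As $G'$ contains a subdivision of $G$, the same partition restricted to $V(G)$ cuts fewer than $k$ edges of $G$. Hence for one of the sides $S$, the set $T=S\cap V(G)$ induces a forest in $G$. By (\ref{forest}) we have $|T|\le k-3$, and by (\ref{inner}) the set $T$ is not empty.

Consider the forest induced by $T$ in $G-E$. Each of its vertices has at least two neighbours in $S$. At most one of them lies in $F$, and this can happen only for an end of an edge of $E$. So the forest has no isolated vertex, and all its leaves are ends of edges of $E$. Two leaves of one component are at distance at most $k-4$, contrary to the sparsity of $E$.

It remains to check distances. A path of $G'$ that leaves $V(G)$ and returns to it contains a copy of a $u$--$v$ path or of a cycle of $X$, so it has length at least $k-3$. Thus $k$-sparse sets disjoint from $E$ stay $k$-sparse. Finally, delete the input edges from $G'$ and take a path joining two of their ends. If it lies in $F$, then its length is at least $3$, because $X$ has girth at least five. Otherwise it contains a path of $G-E$ joining two of the vertices $a_i$, $b_i$, so its length is at least $k-3$.
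\end{proof}

We may therefore insert another copy of $F$ into the input edges of the first, and so on. In this way {\it a chain of $k$-blocks of any length can be inserted into a $k$-sparse set, preserving cyclic $k$-edge-connectivity}. The input edges of its first block are attached to the vertices $a_i$.

For odd $n\ge5$, the flower snark $J_n$ of Isaacs \cite{isaacs} consists of $n$ claws, the $i$-th with centre $h_i$ and leaves $x_i,y_i,z_i$, together with the two cycles $x_1\dots x_n$ and $y_1\dots y_nz_1\dots z_n$. Its small cuts are well known, and we include the short proof.

\begin{lemma}
\label{flower}
If a cycle-separating cut of $J_n$ has at most five edges, then $n=5$ and one of its sides is $\{x_1,\dots,x_5\}$.
\end{lemma}

\begin{proof}
If every claw contains a cut edge, then $n=5$, each claw contains exactly one, and neither of the two defining cycles is cut. Each centre then lies on the same side as $y_i$ and $z_i$, which gives the stated cut.

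Otherwise one side $S$ is disjoint from some claw $Y$. Deleting $Y$ and all the centres leaves three paths, each joined to $Y$ at both ends. Every such path that meets $S$ accounts for two cut edges, so one of the three avoids $S$. A cycle in $S$ must then meet both of the other paths and contain at least two centres. Each of these centres sends a cut edge to the third path. This gives $2+2+2$ cut edges, a contradiction.
\end{proof}

\begin{theorem}
\label{main}
For every integer $m\ge2$ there exist
\begin{itemize}
\item[\rm(a)] a cyclically $5$-edge-connected cubic graph of order $24m+36$ and circumference at most $23m+38$;
\item[\rm(b)] a cyclically $6$-edge-connected cubic graph of order $54m+36$ and circumference at most $53m+38$.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), let $F$ be the Petersen graph without two nonadjacent vertices. The Petersen graph is cyclically $5$-edge-connected, so $F$ is a $5$-block of order $8$. For (b), let $F=J_5-x_1-y_3$. The deleted vertices are at distance $4$, so by Lemma~\ref{flower} this is a $6$-block of order $18$.

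The graph $J_9$ has order $36$ and is cyclically $6$-edge-connected by Lemma~\ref{flower}. Split the nine edges at $h_3$, $h_6$ and $h_9$ into the triples
\[
\{h_3x_3,h_6x_6,h_9x_9\},\qquad \{h_3y_3,h_6y_6,h_9y_9\},\qquad \{h_3z_3,h_6z_6,h_9z_9\}.
\]
Each triple is $6$-sparse, because the three claws are pairwise at distance $3$ and the girth is at least five. Insert a chain of $m$ copies of $F$ into each triple, with the input edges at the centres (Figure~\ref{three}). By Lemma~\ref{insert}, the resulting graph has the required connectivity. Its order is $3m|V(F)|+36$.

A cycle uses none or two of the edges at each of $h_3$, $h_6$ and $h_9$, so it uses an even number of these nine edges. Three odd numbers have an odd sum. Hence the cycle uses an even number of input edges of the first block of some chain, and by Lemma~\ref{chain} it misses at least $m-2$ vertices.
\end{proof}

\begin{figure}[ht]
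\centering
\begin{tikzpicture}[scale=.8]
\foreach \r in {1,2,3}{
  \foreach \s in {1,2,3}{
    \draw (0,1.5*\s) -- (2,1.5*\r+0.3*\s-0.6) -- (9.4,1.5*\r+0.3*\s-0.6);}}
\foreach \r in {1,2,3}{
  \foreach \x in {2.5,4.2,5.9,7.6}{
    \draw[fill=white] (\x,1.5*\r-0.5) rectangle (\x+1,1.5*\r+0.5);
    \node at (\x+0.5,1.5*\r) {$F$};}}
\foreach \s/\n in {1/9,2/6,3/3}{
  \fill (0,1.5*\s) circle (3pt);
  \node[left=2pt] at (0,1.5*\s) {$h_{\n}$};}
\draw[fill=white,rounded corners] (9.4,0.9) rectangle (11.6,5.1);
\node[align=center] at (10.5,3) {rest\\of $J_9$};
\end{tikzpicture}
\caption{The three chains of Theorem~\ref{main} for $m=4$.}
\label{three}
\end{figure}

With connectors of size two there is no parity condition, and one chain suffices. The next theorem and its construction are those of \cite[Theorem 2]{mm}; we add the verification of connectivity and of the exact circumference. (The value $m=1$ must be excluded, since $7m+2$ would exceed the order.)

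\begin{theorem}
\label{ring}
For every integer $m\ge2$, some cyclically $4$-edge-connected cubic graph of order $8m$ has circumference exactly $7m+2$.
\end{theorem}

\begin{proof}
Let $F=P-u-v$, where $uv$ is an edge of the Petersen graph $P$. This $4$-block is an $8$-cycle with two chords. Take two copies and join the output edges of each to the input edges of the other. A cut with at most three edges cannot split both copies, so one of its sides lies within one copy and is not cyclic by (\ref{inner}). The graph is thus cyclically $4$-edge-connected. Any two independent edges are $4$-sparse, so Lemma~\ref{insert} lets us insert $m-2$ further copies into a connector. The whole graph is now a chain $F_1,\dots,F_m$, and its circumference is at most $7m+2$ by Lemma~\ref{chain}.

The graph $P$ is arc-transitive and has a $9$-cycle. Hence it has a $9$-cycle missing $u$, one missing $v$, and one with the chord $uv$. Restrict the first to $F_1$, the second to $F_m$, and the third to every other block. We get a spanning path of $F_1$ joining its output edges, a spanning path of $F_m$ joining its input edges, and two paths through each remaining block, covering seven of its vertices. Together they form a cycle of length $16+7(m-2)=7m+2$.
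\end{proof}

The graphs of Theorems~\ref{ring}, \ref{main}(a) and \ref{main}(b) have circumference ratio at most $0.876$, $0.960$ and $0.990$ for all $m\ge250$, $m\ge86$ and $m\ge6$, respectively. This proves the three bounds of \cite{mm}.

\section{Snarks with large girth and large deficit}
\label{snarks}

With the cycle double cover conjecture in mind, H\"agglund and Markstr\"om \cite{hm} asked for snarks whose girth and circumference deficit are both arbitrarily large. The problem was solved in \cite[Theorem 3]{mm} by means of resistance and Kochol's theorem \cite{kochol}, which states that for every $g$ there is a snark of girth at least $g$. We also use Kochol's theorem, but the deficit comes from Lemma~\ref{chain}. The device that prevents a colouring is taken from \cite{mm}.

\begin{theorem}
Given any integer $g$, there is a snark whose girth and circumference deficit are both at least $g$.
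\end{theorem}

\begin{proof}
We may assume that $g\ge5$. Let $X$ be a snark of girth at least $g$, let $uv$ be an edge of $X$, and consider the $4$-block $F=X-u-v$. Insert a chain $F_1,\dots,F_{g+2}$ of copies of $F$ into two independent edges of $X$. Let $a_1u_1$ and $a_2u_2$ be the input edges of $F_1$, where $u_1,u_2\in V(F_1)$, and let $c\ne a_1$ be a neighbour of $a_2$ outside the chain. Insert one more copy $F'$ into the edges $u_1a_1$ and $a_2c$, attaching its input edges to $u_1$ and $a_2$.

The resulting graph $G$ is cyclically $4$-edge-connected by Lemma~\ref{insert}, and its circumference deficit is at least $g$ by Lemma~\ref{chain}. A path of $F$ joining two dangling edges extends to a cycle of $X$ by adding at most two vertices, so it has at least $g-2$ vertices. A cycle created by an insertion either lies in the new block or contains such a path and at least two old vertices. Hence $G$ has girth at least $g$.

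Suppose that $G$ has a $3$-edge-colouring. Since $F$ has even order, each colour appears on an even number of the four dangling edges of any copy. If the input edges had two different colours, then the output edges would have the same two colours, and giving $uv$ the third would colour $X$. So the two input edges of each copy have the same colour. Now $F_1$ and $F'$ share the input edge at $u_1$, and their other input edges meet at $a_2$, a contradiction. Therefore $G$ is a snark.
\end{proof}

\end{document}
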